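\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}
\hypersetup{breaklinks=true}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title[Blowdowns via a Liouville theorem]{Blowdowns of ancient noncollapsed flows via a Liouville theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Du and Haslhofer proved that if an ancient noncollapsed mean curvature flow in $\R^{n+1}$, $n\geq 3$, has no Euclidean factor, then its time slices blow down to cones of dimension at most $n-2$, and at most $k-2$ under uniform $k$-convexity, $k\geq 3$. We give a short proof, which yields the optimal bound $1$. Using one explicit barrier and the maximum principle, we show that every bounded nonnegative Jacobi field is a constant multiple of the mean curvature, and we apply this to translations. The argument needs no spectral analysis, no shrinker foliation, and no classification of two-convex flows.
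\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Singularities of mean-convex mean curvature flow are modelled on ancient noncollapsed flows \cite{White_size,White_nature,HK}. Here, a flow $M_t=\partial K_t\subset\R^{n+1}$ is \emph{ancient} if it exists for all sufficiently negative times. It is \emph{noncollapsed} if it is mean-convex and, for some fixed $\alpha>0$, is touched at each point $p$ from the inside and from the outside by balls of radius $\alpha/H(p)$, see \cite{ShengWang,Andrews,HK}. The domains $K_t$ of such a flow are convex \cite{HK}, so their shape at spatial infinity is described by a convex cone.

\begin{definition}[blowdown]
The \emph{blowdown} of the time slice $K_{t_0}$ is the cone
\begin{equation}
\check K_{t_0}=\lim_{\lambda\to 0}\lambda K_{t_0}.
\end{equation}
\end{definition}

The purpose of this paper is to give a short proof of the following theorem.

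\begin{theorem}[point or halfline]\label{thm_main}
If an ancient noncollapsed mean curvature flow $M_t=\partial K_t\subset\R^{n+1}$ does not split off a line, then the blowdown of each of its time slices is a point or a halfline. In the second case, the flow is a translator moving in the direction of this halfline.
\end{theorem}

The main theorems of Du-Haslhofer \cite[Theorems 1.2 and 1.4]{DH} are immediate consequences:

\begin{corollary}[dimension bounds]\label{cor_DH}
For a flow as in Theorem \ref{thm_main} with $n\geq 3$, every time slice satisfies $\dim\check K_{t_0}\leq n-2$. If the flow is also uniformly $k$-convex for some $k\geq 3$, then $\dim\check K_{t_0}\leq k-2$.
\end{corollary}

Corollary \ref{cor_DH} was first proved for $n=3$ by Choi-Haslhofer-Hershkovits \cite{CHH_wing}. Their proof, and its extension to all dimensions in \cite{DH}, writes the renormalized flow as a graph over a cylinder, controls the truncation errors by a shrinker foliation, and uses the Merle-Zaag lemma to distinguish a neutral and an unstable case. The first case is handled by the Brunn-Minkowski inequality. The second requires a fine asymptotic expansion and the classification of two-convex flows by Brendle-Choi \cite{BC,BC2}. Flows in the unstable case have since been classified by Du-Zhu \cite{DuZhu} and, without noncollapsing, by Bamler-Lai \cite{BL1}. A recent short argument for that classification, due to Choi-Haslhofer \cite{CH_fast}, takes the fine expansion from \cite{DH} as its starting point.

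The stronger statement in Theorem \ref{thm_main} is known as well, and our contribution is the proof. The statement follows from \cite{BC,BC2} for two-convex flows, from the work of Choi-Haslhofer \cite{CH_R4} in $\R^4$ (see also \cite{CH_R3}), and from the classification of all ancient asymptotically cylindrical flows by Bamler-Lai \cite{BL1,BL2} in general. These papers establish much more than Theorem \ref{thm_main}, and we use none of their results.

Our approach is linear. A \emph{Jacobi field} is a smooth solution of
\begin{equation}\label{eq_jacobi}
(\partial_t-\Delta)f=|A|^2f
\end{equation}
along the flow. Examples are $H$ and the components of the outward unit normal $\nu$. We prove:

\begin{theorem}[Liouville theorem]\label{thm_liouville}
Let $f$ be a bounded Jacobi field on a nonflat ancient noncollapsed flow. If $f\geq 0$ at all sufficiently negative times, then $f=cH$ at all times, for some constant $c\geq 0$.
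\end{theorem}

To see the relevance of this, note that every $e\in\check K_{t_0}$ gives such a Jacobi field, namely $-\langle e,\nu\rangle$. For two linearly independent vectors these fields would be linearly dependent. Some nonzero vector would then be tangent to the flow everywhere, and the flow would split off a line.

The paper is organized as follows.

In Section \ref{sec_general}, we state the three facts that we take from the general theory of Haslhofer-Kleiner \cite{HK}: convexity, the estimate $|\nabla H|\leq\Lambda H^2$, and subsequential convergence to a sphere or cylinder at time $-\infty$.

In Section \ref{sec_barrier}, we consider the equation for the quotient $f/H$, which is a heat equation with drift $2\nabla\log H$. Far from the cylindrical region we know nothing about the drift, except that it is bounded by $2\Lambda H$. The key observation is that $1/H$ is a subsolution with a margin of the same order $H$. As a result, for a suitable constant $\gamma$ the function
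\begin{equation}\label{eq_V_intro}
V=|x|^2-\gamma\frac{|x|}{H}+\frac{\gamma^2}{H^2}
\end{equation}
is a barrier on the entire flow, just as $|x|^2$ is for the ordinary heat equation.

In Section \ref{sec_liouville}, we prove Theorem \ref{thm_liouville}. Assuming that $f/H$ is not constant, we subtract its infimum, rescale and normalize, and pass to a limit on the cylinder. Using $V$ as a lower barrier, we see that the limit vanishes. Using $V$ as an upper barrier, we see that this contradicts the normalization.

In Section \ref{sec_conclusion}, we deduce Theorem \ref{thm_main}.

\begin{remark}[related methods]
Applying the maximum principle to a Jacobi field divided by $H$ is a familiar device, used for rotation fields in \cite{Has_bowl,BC}. Rescaling at scales of controlled growth is standard for solutions of polynomial growth, cf.\ \cite{CM_harmonic}, and our upper barrier serves as a nonconcentration estimate in the spirit of Simon \cite{Simon}. Selfsimilarity is also derived from the slope in a noncompact direction in \cite{CH_R4,CH_R3}, there by spectral methods. The task of controlling a small quantity outside the cylindrical region is addressed in \cite{BL2} by a Harnack-type estimate for the difference of two flows. We are not aware of an earlier use of the barrier \eqref{eq_V_intro}.
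\end{remark}

\bigskip

\section{General facts about ancient noncollapsed flows}\label{sec_general}

From now on, $M_t=\partial K_t\subset\R^{n+1}$ is an ancient noncollapsed flow other than a static hyperplane. We consider it for $t\in(-\infty,T)$, where $T\leq\infty$ is the supremum of the times at which $K_t$ is defined and nonempty.

\begin{proposition}[{general theory, \cite[Theorems 1.8, 1.12 and 1.14]{HK}}]\label{prop_HK}
The flow has the following properties.
\begin{enumerate}[(i)]
\item For $t<T$ the flow is smooth, the closed domains $K_t$ are convex, and $H>0$. In particular, $K_t$ decreases in $t$, and
\begin{equation}\label{eq_A}
\tfrac1n H^2\leq|A|^2\leq H^2.
\end{equation}
\item There is a constant $\Lambda=\Lambda(n,\alpha)>0$ such that
\begin{equation}\label{eq_grad}
|\nabla H|\leq\Lambda H^2.
\end{equation}
\item For any $R_i\to\infty$, a subsequence of the flows $R_i^{-1}M_{R_i^2t}$ converges smoothly, with multiplicity one, on compact subsets of $\R^{n+1}\times(-\infty,0)$ to a rotated copy of $\R^\ell\times S^{n-\ell}(\sqrt{2(n-\ell)|t|})$, where $0\leq\ell\leq n-1$.
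\end{enumerate}
\end{proposition}

Item (iii) is the usual description of tangent flows at $-\infty$, see also \cite{Wang}. The hyperplane is absent from the list because, by Huisken's monotonicity formula \cite{Huisken}, it only occurs for flat flows. We will not need uniqueness of the limit.

By convexity, $K_t$ is the intersection of its supporting halfspaces, so for $\lambda>0$ we have
\begin{equation}\label{eq_halfspaces}
\lambda K_t=\bigcap_{p\in M_t}\big\{x:\langle x,\nu(p)\rangle\leq\lambda\langle p,\nu(p)\rangle\big\}.
\end{equation}
The blowdown does not depend on the choice of origin. Placing the origin in $K_t$, the sets \eqref{eq_halfspaces} decrease as $\lambda\searrow 0$, and we obtain
\begin{equation}\label{eq_cone}
\check K_t=\big\{e\in\R^{n+1}:\langle e,\nu\rangle\leq 0\textrm{ on }M_t\big\}.
\end{equation}

We write $\nabla$ and $\Delta$ for the gradient and Laplacian of $M_t$, and $\partial_t$ for the time derivative along normal trajectories. By the standard evolution equations (see e.g.\ \cite{Ecker}), the functions $H$ and $\langle e,\nu\rangle$, for $e\in\R^{n+1}$, solve \eqref{eq_jacobi}, and
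\begin{equation}\label{eq_x}
(\partial_t-\Delta)|x|^2=-2n,\qquad
(\partial_t-\Delta)|x|=\frac{\big|\nabla|x|\big|^2-n}{|x|}\leq 0\quad(x\neq 0).
\end{equation}
We will work with the operator
\begin{equation}
\cP w=(\partial_t-\Delta)w-2\langle\nabla\log H,\nabla w\rangle.
\end{equation}
Since $H$ is a Jacobi field, the product rule gives
\begin{equation}\label{eq_quotient}
\cP\Big(\frac fH\Big)=\frac{(\partial_t-\Delta-|A|^2)f}{H}
\end{equation}
for every smooth function $f$. In particular, $\cP(f/H)=0$ if $f$ is a Jacobi field.

\bigskip

\section{A barrier and a comparison principle}\label{sec_barrier}

With $\Lambda$ from \eqref{eq_grad}, fix the constants
\begin{equation}
\gamma=4n\Lambda,\qquad C_0=2n+2\gamma^2(1+\Lambda^2).
\end{equation}

\begin{lemma}[barrier]\label{lem_barrier}
The function
\begin{equation}\label{eq_V}
V=|x|^2-\gamma\frac{|x|}{H}+\frac{\gamma^2}{H^2}
\end{equation}
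satisfies
\begin{equation}\label{eq_V_lower}
V\geq\frac12\Big(|x|^2+\frac{\gamma^2}{H^2}\Big),
\end{equation}
and at all points with $x\neq 0$ we have
\begin{equation}\label{eq_PV}
\cP V\geq-C_0.
\end{equation}
\end{lemma}

\begin{proof}
The bound \eqref{eq_V_lower} is Young's inequality. For \eqref{eq_PV}, we treat the three terms of $V$ separately. First, \eqref{eq_x} and \eqref{eq_grad} give
\begin{equation}
\cP|x|^2=-2n-4\langle\nabla\log H,x\rangle\geq-2n-4\Lambda H|x|.
\end{equation}
Second, \eqref{eq_quotient} with $f=|x|$, together with \eqref{eq_x} and \eqref{eq_A}, gives
\begin{equation}
\cP\Big(\frac{|x|}{H}\Big)\leq-\frac{|A|^2|x|}{H}\leq-\frac{H|x|}{n}.
\end{equation}
Third, \eqref{eq_quotient} with $f=1$ gives $\cP(1/H)=-|A|^2/H$. Since $\cP(w^2)=2w\cP w-2|\nabla w|^2$, it follows that
\begin{equation}
\cP\Big(\frac1{H^2}\Big)=-\frac{2|A|^2}{H^2}-\frac{2|\nabla H|^2}{H^4}\geq-2(1+\Lambda^2).
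\end{equation}
Combining these, and observing that the terms containing $H|x|$ cancel by the choice of $\gamma$, we obtain \eqref{eq_PV}.
\end{proof}

\begin{corollary}[comparison principle]\label{cor_comparison}
Let $t_1<t_2<T$, and assume $0\in\mathrm{Int}(K_{t_2})$. Suppose that for $t\in[t_1,t_2]$ the smooth function $w$ satisfies $\cP w=0$ and $|w|\leq C(1+V^{1/2})$ for some $C<\infty$. If $w\leq a+bV$ at time $t_1$, where $a\in\R$ and $b\geq 0$, then
\begin{equation}
w\leq a+b\big(V+C_0(t-t_1)\big)\qquad\textrm{for all }t\in[t_1,t_2].
\end{equation}
\end{corollary}

\begin{proof}
Given $\delta>0$, consider
\begin{equation}
F=w-a-(b+\delta)\big(V+(C_0+\delta)(t-t_1)\big).
\end{equation}
The flow avoids the origin for $t\leq t_2$, so Lemma \ref{lem_barrier} (barrier) gives $\cP F<0$. We have $F<0$ at time $t_1$. By the growth assumption we also have $F<0$ wherever $V$ is large, and hence, by \eqref{eq_V_lower}, wherever $|x|$ is large. Thus, if $F$ were nonnegative somewhere, it would attain its maximum at a point with $t>t_1$. At that point $\partial_tF\geq 0$, $\nabla F=0$ and $\Delta F\leq 0$, which is incompatible with $\cP F<0$. Hence $F<0$, and we let $\delta\to 0$.
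\end{proof}

\bigskip

\section{The Liouville theorem}\label{sec_liouville}

In this section, we combine the comparison principle with a rescaling argument.

\begin{proof}[Proof of Theorem \ref{thm_liouville}]
It suffices to show that $f/H$ is constant up to any given time less than $T$. After a translation in space-time, we may assume that this time is $0$ and that $0\in\mathrm{Int}(K_0)$. For the rest of the proof we only consider $t\leq 0$.

Since $f$ is bounded, \eqref{eq_V_lower} gives $|f/H|\leq CV^{1/2}$. Corollary \ref{cor_comparison} (comparison principle), applied to $-f/H$ with $a=b=0$, shows that $f\geq 0$ for all $t\leq 0$. Therefore the function $w=f/H-\inf(f/H)$ is well defined, and
\begin{equation}\label{eq_w}
\cP w=0,\qquad 0\leq w\leq CV^{1/2},\qquad\inf w=0.
\end{equation}
Assume, for the sake of contradiction, that $w$ does not vanish identically.

We first select suitable scales. The sets
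\begin{equation}
Q_R=\big\{(x,t):x\in M_t,\ -R^2\leq t\leq 0,\ V(x,t)\leq R^2\big\}
\end{equation}
are compact by \eqref{eq_V_lower}, increase with $R$, and exhaust the flow. So, for large $R$, the function $m(R)=\max_{Q_R}w$ is positive and nondecreasing, and $m(R)/R$ is bounded by \eqref{eq_w}. For each large integer $i$, choose $R_i\geq i$ such that
\begin{equation}
\frac{m(R_i)}{R_i}\geq\frac12\sup_{R\geq i}\frac{m(R)}{R}.
\end{equation}
Then
\begin{equation}\label{eq_doubling}
m(\lambda R_i)\leq 2\lambda\,m(R_i)\qquad\textrm{for all }\lambda\geq 1.
\end{equation}

On the rescaled flows $M^i_t=R_i^{-1}M_{R_i^2t}$, define
\begin{equation}
w_i(x,t)=\frac{w(R_ix,R_i^2t)}{m(R_i)},\qquad V_i(x,t)=\frac{V(R_ix,R_i^2t)}{R_i^2}.
\end{equation}
The estimate \eqref{eq_grad} is scale invariant, so these flows have the same constants $\Lambda$, $\gamma$ and $C_0$. Moreover, $V_i$ is exactly the barrier \eqref{eq_V} of the flow $M^i_t$, and $\cP w_i=0$ on this flow. Denote by $Q^i=\{-1\leq t\leq 0,\ V_i\leq 1\}$ the rescaled copy of $Q_{R_i}$. Since $\inf w=0$ and $m$ is nondecreasing, we have
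\begin{equation}\label{eq_normalization}
\max_{Q^i}w_i=1,\qquad\lim_{i\to\infty}\min_{Q^i}w_i=0.
\end{equation}
Also, \eqref{eq_doubling} with $\lambda=\max\{1,V_i,|t|\}^{1/2}$ gives the pointwise bound
\begin{equation}\label{eq_growth}
0\leq w_i\leq 2\max\{1,V_i,|t|\}^{1/2}.
\end{equation}

By Proposition \ref{prop_HK} (general theory), along a subsequence the flows $M^i_t$ converge for $t<0$ to a shrinking sphere or cylinder $N_t$. The limit has positive mean curvature. Hence, on compact subsets of $\R^{n+1}\times(-\infty,0)$, the coefficients of $\cP$ converge smoothly and the functions $V_i$ are uniformly bounded. By \eqref{eq_growth} and interior parabolic estimates, a subsequence of the $w_i$ converges locally smoothly to a function $w_\infty\geq 0$ that solves $(\partial_t-\Delta)w_\infty=0$ on $\{N_t\}_{t<0}$.

\begin{claim}[vanishing limit]\label{claim_vanishing}
We have $w_\infty\equiv 0$ on $N_{-1}$.
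\end{claim}

\begin{proof}[Proof of Claim \ref{claim_vanishing}]
Set $L=2\sqrt{1+C_0}$. Since $L>\sqrt{2n}$, the ball $B_L(0)$ meets $N_{-1}$, and thus meets $M^i_{-1}$ for large $i$. Let $c_i\geq 0$ be the minimum of $w_i$ on $M^i_{-1}\cap\bar B_L(0)$. Outside this ball we have $V_i\geq L^2/2$ by \eqref{eq_V_lower}, and $w_i\geq 0$. Hence
\begin{equation}
w_i\geq c_i\Big(1-\frac{2V_i}{L^2}\Big)\qquad\textrm{on all of }M^i_{-1}.
\end{equation}
Applying Corollary \ref{cor_comparison} (comparison principle) to $-w_i$ on the time interval $[-1,0]$, we infer that
\begin{equation}
w_i\geq c_i\Big(1-\frac{2(1+C_0)}{L^2}\Big)=\frac{c_i}{2}\qquad\textrm{on }Q^i.
\end{equation}
By \eqref{eq_normalization} this forces $c_i\to 0$, so $w_\infty$ has a zero on $N_{-1}$. Since $w_\infty\geq 0$ and $N_{-1}$ is connected, the claim follows from the strong maximum principle.
\end{proof}

Finally, set $\eps=1/(3+C_0)$. At points of $M^i_{-1}$ where $V_i\geq 4/\eps^2$, the bound \eqref{eq_growth} gives $w_i\leq 2V_i^{1/2}\leq\eps V_i$. By \eqref{eq_V_lower}, all other points of $M^i_{-1}$ lie in the fixed ball $\{|x|^2\leq 8/\eps^2\}$, where $w_i(\cdot,-1)\to 0$ uniformly by Claim \ref{claim_vanishing} (vanishing limit). Thus, for large $i$,
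\begin{equation}
w_i\leq\eps+\eps V_i\qquad\textrm{on all of }M^i_{-1}.
\end{equation}
Corollary \ref{cor_comparison} (comparison principle) now yields
\begin{equation}
\max_{Q^i}w_i\leq\eps(2+C_0)<1,
\end{equation}
contradicting \eqref{eq_normalization}. Hence $w\equiv 0$, that is, $f/H$ is a nonnegative constant.
\end{proof}

\bigskip

\section{Conclusion of the argument}\label{sec_conclusion}

It remains to apply the Liouville theorem to the Jacobi fields generated by translations.

\begin{proof}[Proof of Theorem \ref{thm_main}]
A static hyperplane splits off a line, so our flow is nonflat and the previous sections apply. If a vector $\xi$ satisfies $\langle\xi,\nu\rangle\equiv 0$ at all times $t<T$, then by \eqref{eq_halfspaces} every $K_t$ is invariant under translations along $\R\xi$. Since the flow does not split off a line, this shows that
\begin{equation}\label{eq_nonsplit}
\langle\xi,\nu\rangle\equiv 0\quad\Longrightarrow\quad\xi=0.
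\end{equation}

Fix $t_0<T$, and suppose that $\check K_{t_0}$ contains a vector $e\neq 0$. For $t\leq t_0$ we have $K_{t_0}\subseteq K_t$, and so $e\in\check K_t$. By \eqref{eq_cone}, the bounded Jacobi field $-\langle e,\nu\rangle$ is nonnegative for $t\leq t_0$. Theorem \ref{thm_liouville} (Liouville theorem) therefore provides a constant $c(e)\geq 0$ such that
\begin{equation}\label{eq_translator}
-\langle e,\nu\rangle=c(e)H\qquad\textrm{for all }t<T,
\end{equation}
and $c(e)>0$ by \eqref{eq_nonsplit}. If $e'$ is any other nonzero vector in $\check K_{t_0}$, then
\begin{equation}
\Big\langle\frac{e}{c(e)}-\frac{e'}{c(e')},\nu\Big\rangle=-H+H=0,
\end{equation}
so $e'$ is a positive multiple of $e$, again by \eqref{eq_nonsplit}. Hence $\check K_{t_0}$ is the halfline spanned by $v=e/c(e)$. Moreover, \eqref{eq_translator} says that the mean curvature vector $-H\nu$ equals the normal part of $v$, so the flow translates with velocity $v$.

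If the flow has a final time slice $K_T$, then $\check K_T$ is a cone contained in $\check K_{t_0}$ for every $t_0<T$, so the assertion holds for this slice too.
\end{proof}

\bigskip

\end{document}
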